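\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The sharp lower tail of $q$-pushTASEP and of the log-gamma polymer}
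\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin and Hegde bounded the lower tail of the position $x_N(N)$ of the leading particle of $q$-pushTASEP by $\exp(-c\theta^{3/2})$, where $\theta$ is the depth on the fluctuation scale. We determine this tail to leading exponential order. For fixed parameters it is $\exp(-(\frac1{12}+o(1))\theta^3)$ throughout $1\ll\theta\ll N^{2/3}$, and at depth $N^{2/3}$ we find the large deviation rate function. Our upper bound is explicit, holds for every $N$ and all values of the parameters, and survives the limit $q\to1$. This gives the sharp moderate deviations and an explicit lower tail rate function for the log-gamma polymer on a square. The rate function differs from the one conjectured by Claeys and Mauersberger. The proofs tilt a log-gas on the circle, which reduces both the upper and the lower bounds to an obstacle problem.
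\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main results, and proof ideas}

The GUE Tracy--Widom law has lower tail $\exp(-(\frac1{12}+o(1))\theta^3)$. A model in the Kardar--Parisi--Zhang (KPZ) class that converges to this law is expected to have the same tail before the limit, until the large deviation scale is reached. This is well understood for solvable last passage percolation (LPP), and much less so at positive temperature.

For the positive temperature model $q$-pushTASEP, Corwin and Hegde \cite{CH} proved a lower tail bound with exponent $3/2$. They predicted that the true exponent is $3$, and observed that their bound is lost in the limit leading to the log-gamma polymer. We prove the prediction with the sharp constant, continue the result to the large deviation scale, and carry both results to the polymer.

\subsection{The model and its scaling}

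Fix $q,u\in(0,1)$ and write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$. Geometric $q$-pushTASEP \cite{MP} has particles $x_1(T)<\dots<x_N(T)$ on $\mathbb Z$, which we start from $x_k(0)=k$. In each time step the particles move right in the order $k=1,\dots,N$. Particle $k$ moves by a jump plus an independent push. The jump equals $j\ge 0$ with probability $u^{2j}(u^2;q)_\infty/(q;q)_j$. The first particle is not pushed. If particle $k-1$ has just moved by $\Delta$, and $g$ empty sites separated it from particle $k$ before it moved, then the push equals $p\in\{0,\dots,\Delta\}$ with probability $q^{gp}(q^g;q^{-1})_{\Delta-p}\binom{\Delta}{p}_{q^{-1}}$. This is the model of \cite{CH} with $a_i=b_j=u$.

Put $L=x_N(N)-N$ and
\begin{equation}\label{e.scaling}
m=2N\sum_{k\ge1}\frac{u^k}{1-q^k},\qquad \sigma^3=N\sum_{k\ge1}\frac{k^2u^k}{1-q^k},\qquad X=\frac{L-m}{\sigma}.
\end{equation}
Then $X$ is the variable $X_N^{\mathrm{sc}}$ of \cite{CH}, with the $q$-digamma functions there expanded in series. Vet\H{o} \cite{V} showed that it converges to the Tracy--Widom law, under some restrictions on the parameters. We also set
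\[
\e=\log q^{-1},\qquad \tau=\e\sigma,\qquad R=(1-u)\sigma,\qquad \kappa=\frac1\e\log\frac{2}{1-q},\qquad \widehat X=X+\frac\kappa\sigma .
\]
For fixed $q$ and $u$, each of $\sigma,\tau,R$ is a constant multiple of $N^{1/3}$. The recentering by $\kappa$ matters only when $q\to1$.

\subsection{Main results}

Define
\[
\Phi(s)=\frac4{15}\bigl((1+s)^{5/2}-1\bigr)-\frac23s-\frac12s^2,\qquad \Psi_\tau(\theta)=\Bigl(\frac\tau\pi\Bigr)^6\Phi\Bigl(\frac{\pi^2\theta}{\tau^2}\Bigr).
\]
We have $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=\sqrt{1+s}-1$. It follows that, for $\theta\ge0$, $a\geq 1$ and an absolute $c>0$,
\begin{equation}\label{e.Psi}
\frac{\theta^3}{12}-\frac{\pi^2\theta^4}{96\tau^2}\le\Psi_\tau(\theta)\le\frac{\theta^3}{12},\qquad \Psi_\tau(\theta)\ge c\min(\theta^3,\tau\theta^{5/2}),\qquad \Psi_\tau(a\theta)\le a^3\Psi_\tau(\theta).
\end{equation}

\begin{theorem}\label{t.upper}
For all $N\ge1$, $q,u\in(0,1)$ and $\theta\ge0$,
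\[
\P(\widehat X\le-\theta)\le2e^{-\Psi_\tau(\theta)}\qquad\text{and}\qquad \P(X\le-\theta)\le (q;q)_\infty^{-1}\,e^{-\Psi_\tau(\theta)}.
\]
Moreover, there are absolute constants $c,C>0$ such that
\begin{equation}\label{e.cubic}
\P(X\le-\theta)\le\exp\bigl(-c(1\wedge\e)\theta^3\bigr)\qquad\text{for }\theta\ge C(1\vee\e^{-2/3}).
\end{equation}
\end{theorem}

For comparison, \cite[Theorem 1.1]{CH} gives $\exp(-c(1-u)^{1/2}\theta^{3/2})$ for $N\ge N_0$ and $\theta> C(1-u)^{-1/3}(1\vee\e^{-2/3})$. In the range of \eqref{e.cubic} we have $(1\wedge\e)\theta^{3/2}\ge C^{3/2}$, so \eqref{e.cubic} implies that theorem for all values of the parameters.

The next result shows that $\Psi_\tau$ is the correct exponent.

\begin{theorem}\label{t.lower}
For each $\alpha\in(0,1]$ there are $c,C>0$, depending only on $\alpha$, with the following property. If $1-u\ge\alpha(1-q)$, $\tau\ge1$ and $C\le\theta\le cR^2$, then
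\[
\P(X\le-\theta)\ge\P(\widehat X\le-\theta)\ge\exp\Bigl(-\Bigl(1+C\frac{\log\theta}\theta+C\frac{\sqrt\theta}R\Bigr)\Psi_\tau(\theta)\Bigr).
\]
\end{theorem}

For any fixed $q,u\in(0,1)$, the two theorems and \eqref{e.Psi} give
\begin{equation}\label{e.moderate}
-\log\P(X\le-\theta)=\frac{\theta^3}{12}\Bigl(1+O\Bigl(\frac{\log\theta}{\theta}+\frac{\sqrt\theta}{N^{1/3}}\Bigr)\Bigr),\qquad C\le\theta\le cN^{2/3},
\end{equation}
with constants depending on $q$ and $u$. If instead $u$ is fixed and $q\to1$ with $\tau\ge1$, they show that the exponent for $\widehat X$ crosses over from $\theta^3/12$ to $\frac4{15\pi}\tau\theta^{5/2}$ at $\theta\asymp\tau^2$.

To state the large deviation result, let $\T=\R/2\pi\mathbb Z$. For $\varphi$ on $\T$, write $\av\varphi=\int_\T\varphi\dd x/2\pi$ for its mean and $\varphi_k$ for its Fourier coefficients. Set
\begin{gather}
h(x)=2N\sum_{k\ge1}\frac{u^k\cos kx}{1-q^k},\qquad \cE(\varphi)=\sum_{k\ge1}\frac{k|\varphi_k|^2}{1-q^k},\notag\\
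J(y)=\sup\bigl\{\av{(h-y)\varphi}-\cE(\varphi)\ :\ \varphi\in H^{1/2}(\T),\ \varphi\ge0\bigr\}.\label{e.J}
\end{gather}
By scaling, $I(v):=N^{-2}J(Nv)$ does not depend on $N$.

\begin{theorem}\label{t.ldp}
Fix $q,u\in(0,1)$ and $0<v<m/N$. Then $0<I(v)<\infty$ and, as $N\to\infty$,
\[
-\log\P(L\le vN)=N^2I(v)+O(N^{4/3}\log N).
\]
\end{theorem}

The corresponding results for the log-gamma polymer are stated in Section~\ref{s.intro.lg}.

\subsection{Earlier work on lower tails}

At zero temperature, the lower tail large deviations of geometric LPP are due to Johansson \cite{J00}. Sharp moderate deviations for geometric and exponential LPP were obtained in \cite{BDMMZ,BBBK}.

For the KPZ equation, Corwin and Ghosal \cite{CG} proved the crossover between the exponents $3$ and $5/2$. Up to scaling, $\Phi$ is the lower tail rate function of that equation. It was predicted by Sasorov, Meerson and Prolhac \cite{SMP} and established by Tsai \cite{Ts} and by Cafasso and Claeys \cite{CC}. Theorem~\ref{t.upper} shows that this limiting function bounds the tail of a discrete model at every finite size.

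Among other positive temperature models, Landon and Sosoe \cite{LS} obtained the exponent $3$ for the O'Connell--Yor polymer. The result closest to \eqref{e.moderate} is that of Ghosal and Silva \cite{GS}, who found the constant $1/12$ for the stochastic six-vertex model at depths $\theta\le N^{1/6-\delta}$ by Riemann--Hilbert analysis. The results closest to Theorem~\ref{t.ldp} are the large deviation principles of Das, Liao and Mucciconi for $q$-deformed polynuclear growth and the stochastic six-vertex model \cite{DLM1,DLM2}. For the first of these models, Cafasso, Mucciconi and Ruzza \cite{CMR} solved the underlying variational problem in elliptic functions. The last four works all use multiplicative functionals of determinantal processes, a route that \cite[Section 1.3]{CH} explains is not directly available for $q$-pushTASEP.

We know of no improvement of \cite{CH} for $q$-pushTASEP itself. For the log-gamma polymer, a bound with exponent $3/2$ is proved in \cite{BSS}, and Claeys and Mauersberger \cite{CM} conjectured a formula for the lower tail rate function.

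\subsection{Relation between $q$-pushTASEP and a log-gas}

Let $\chi$ be independent of $L$, with $\P(\chi\le k)=(q^{k+1};q)_\infty$ for integers $k\ge0$, and put $\Lambda=L+\chi$. This shift comes from the work of Imamura, Mucciconi and Sasamoto \cite{IMS}, who identified $\Lambda$ with the first row of a periodic Schur measure. For continuous $V:\T\to\R$ and an integer $n\ge0$ define, with $z_j=e^{ix_j}$,
\begin{equation}\label{e.Z}
\begin{split}
\cZ_n(V)&=\frac{(q;q)_\infty}{n!\,(1-q)^n}\int_{\T^n}\prod_{j<k}\Bigl|\frac{z_j-z_k}{z_j-qz_k}\Bigr|^2\prod_{j=1}^ne^{V(x_j)}\frac{\mathrm dx_j}{2\pi},\\
F_n(V)&=\cZ_n(V)\exp\bigl(-n\av V-\cE(V)\bigr).
\end{split}
\end{equation}

\begin{proposition}\label{p.gas}
Let $V^*(x)=2N\log|1-ue^{ix}|$. Then $\P(\Lambda\le n)=F_n(V^*)$ for every integer $n\ge0$.
\end{proposition}

This is a special case of a formula of He and Wheeler \cite[Theorem 3.1]{HW}. Appendix~\ref{a.gas} recalls the short derivation.

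\subsection{Proof ideas}

We use two facts about \eqref{e.Z}. The integrand is nonnegative, and $F_n(V)\le1$ for every real analytic $V$, whether or not it comes from a particle system.

By the first fact, adding a function $\varphi\ge0$ to $V^*$ increases $\cZ_n$. Applying the second fact to $V^*+\varphi$ then gives $\P(\Lambda\le y)\le e^{-J(y)}$, with no error term.

The first fact also makes $\log\cZ_n$ convex. Together with the second, this forces $\sqrt{-\log F_n}$ to be $1$-Lipschitz for the seminorm $\sqrt\cE$. So for a lower bound it is enough to find $\varphi$ with energy close to $J(y)$ and $F_n(V^*+\varphi)\ge\frac12$. The last condition is an upper tail estimate, and a first moment bound proves it.

It remains to evaluate $J$. At moderate depths, and also when $u=q^A$ and $q\to1$, the relevant $\varphi$ lives on a short arc, so the circle can be replaced by a line. There we solve the obstacle problem \eqref{e.J} exactly.

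Several tools are borrowed. The use of a circular log-gas for a lower tail goes back to Johansson's work on increasing subsequences \cite{J98}. To prove $F_n\le1$ we linearize the interaction with a Gaussian field (the Hubbard--Stratonovich transformation) and apply a Szeg\H{o}-type inequality, a combination also used in \cite{J22}. The conformal map in Section~\ref{s.line} is the one Claeys and Wang \cite{CW} used for random matrices with equispaced source. Building solutions from those with constant right-hand side on nested intervals is M.~G.~Krein's method for integral equations.

\begin{remark}[Scope]
As in \cite[Theorem 1.1]{CH}, the time equals the number of particles. We need this for the integrand in \eqref{e.Z} to be nonnegative, and we prove nothing about $x_N(T)$ for $T\ne N$. Theorem~\ref{t.upper} and its proof do extend to inhomogeneous parameters with $a_i=b_i$, on replacing $Nu^k$ by $\sum_ia_i^k$ throughout.
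\end{remark}

\subsection{Consequences for the log-gamma free energy}\label{s.intro.lg}

Fix $A>0$. Give the sites of $\{1,\dots,N\}^2$ independent weights whose reciprocals are $\mathrm{Gamma}(2A)$ variables. Let $Z_N$ be the sum, over up-right paths from $(1,1)$ to $(N,N)$, of the product of the weights on the path \cite{S}. Let $\psi=\Gamma'/\Gamma$.

For $t>0$ put $r_t=\sqrt{t^2+t}+\operatorname{arcsinh}\sqrt t$. For $|x|<r_t$, let $w=w_t(x)$ be the solution in the upper half-plane of
\[
tw+\frac12\log\frac{w+1}{w-1}=x,\qquad\text{and set}\qquad \omega_t(x)=-\frac1\pi\Im\frac{w}{tw^2-t-1}.
\]
Set $\omega_t=0$ outside $(-r_t,r_t)$. We show in Section~\ref{s.line} that $w$ is unique and that $\omega_t$ is a probability density. Define
\begin{equation}\label{e.IA}
I_A(v)=\frac1{2\pi^2}\int_0^\infty\Bigl(-v-2\int_\R\Re\psi\Bigl(A+\frac{ix}\pi\Bigr)\,\omega_t(x)\dd x\Bigr)_+^2\dd t .
\end{equation}

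\begin{theorem}\label{t.lg}
Let $\tau_N=(-N\psi''(A))^{1/3}$ and $Y=(\log(2Z_N)+2N\psi(A))/\tau_N$.
\begin{enumerate}
\item[(a)] For all $N\ge1$ and $\theta\ge0$ we have $\P(Y\le-\theta)\le2\exp(-\Psi_{\tau_N}(\theta))$. Also, \eqref{e.moderate} holds with $Y$ in place of $X$, with constants depending on $A$.
\item[(b)] For every $v<-2\psi(A)$, as $N\to\infty$,
\[
-\log\P(\log Z_N\le vN)=N^2I_A(v)+O(N^{4/3}\log N).
\]
\end{enumerate}
\end{theorem}

Let $I_A^{\mathrm{CM}}$ be the rate function proposed, for small $A$, in \cite[Conjecture 1.1]{CM}. We recall its definition in Section~\ref{s.lg}.

\begin{corollary}\label{c.CM}
As $\delta=-2\psi(A)-v\downarrow0$,
\[
I_A(v)=I_A^{\mathrm{CM}}(v)-\frac{\pi^2\delta^4}{96\,\psi''(A)^2}+O(\delta^5).
\]
In particular, the conjectured formula does not hold.
\end{corollary}

This does not conflict with what is proved in \cite{CM}. The conjecture there rests on an explicitly stated ansatz, that a Fermi factor in a Fredholm determinant may be replaced by a step function.

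\section{Tilting the log-gas}\label{s.tilt}

Let $d(k)=|k|/(1-e^{-\e|k|})$, with $d(0)=1/\e$. Let $D$ be the operator on $\T$ that multiplies the $k$th Fourier coefficient by $d(k)$ for $k\neq0$ and annihilates constants. Since $V^*_0=0$ and $V^*_k=-Nu^{|k|}/|k|$,
\begin{equation}\label{e.expand}
DV^*=-h,\qquad \cE(\varphi)=\tfrac12\av{\varphi D\varphi},\qquad \cE(V^*+\varphi)=\cE(V^*)-\av{h\varphi}+\cE(\varphi).
\end{equation}
By a \emph{potential} we mean a real function on $\T$ with exponentially decaying Fourier coefficients. For $\lambda>0$, let $M_\lambda$ be the Fourier multiplier $\sinh(\lambda k/2)/(\lambda k/2)$.

\subsection{Bounds for a general potential}

\begin{lemma}\label{l.F}
For every potential $V$ and $n\ge0$, we have $0<F_n(V)\le1$. Suppose also that $n\ge1$, $0<\lambda\le\e/2$, and $V_k=O(e^{-a|k|})$ for some $a>\lambda/2$. Then
\begin{equation}\label{e.firstmoment}
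1-F_n(V)\le\lambda^{-1}\bigl\langle\exp\bigl(-\lambda(n+DM_\lambda V)\bigr)\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Positivity and the case $n=0$ are clear. Let $n\ge1$. We may assume $\av V=0$.

For a potential $W$ of mean zero, let $T_n(W)$ be the $n\times n$ Toeplitz determinant with symbol $e^W$, and put
\[
S_n(W)=T_n(W)e^{-\sum_{k\ge1}k|W_k|^2},\qquad B(z)=\exp\sum_{k\ge1}\bigl(\overline{W_k}z^{-k}-W_kz^k\bigr)=\sum_{j\in\mathbb Z}B_jz^j.
\]
The Borodin--Okounkov--Geronimo--Case identity \cite{BO,GC} states that $S_n(W)=\det(1-HH^*)$, where $H=(B_{j+k})_{j\ge n,\,k\ge1}$. Since $|B|=1$ on the unit circle, $H$ is a block of a unitary operator, so $0\le HH^*\le1$. Hence
\begin{equation}\label{e.BO}
0\le1-S_n(W)\le\operatorname{Tr}HH^*=\sum_j(j-n)_+|B_j|^2.
\end{equation}

Next we write $F_n$ as an average of $S_n$. Under a law $\P_0$, let $W$ be the random mean zero potential whose coefficients $W_k$, $k\ge1$, are independent complex Gaussians with mean $V_k$ and $\E_0|W_k-V_k|^2=q^k/k$. Then
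\[
\E_0\exp\sum_{j=1}^n(W-V)(x_j)=\exp\sum_{k\ge1}\frac{q^k}k\Bigl|\sum_{j=1}^nz_j^k\Bigr|^2=(1-q)^{-n}\prod_{j<k}|z_j-qz_k|^{-2}.
\]
Heine's integral formula for $T_n$ and Tonelli's theorem give
\[
\cZ_n(V)=(q;q)_\infty\,\E_0T_n(W)=(q;q)_\infty\,\E_0\Bigl[S_n(W)\prod_{k\ge1}e^{k|W_k|^2}\Bigr].
\]
Completing the square shows that $\E_0e^{k|W_k|^2}=(1-q^k)^{-1}e^{d(k)|V_k|^2}$. It also shows that, after tilting by $e^{k|W_k|^2}$, the variable $W_k$ is complex Gaussian with
\begin{equation}\label{e.tilted}
\text{mean }\ \frac{V_k}{1-q^k}\qquad\text{and variance }\ \frac{q^k}{k(1-q^k)}.
\end{equation}
The product over $k$ of these expectations is $e^{\cE(V)}/(q;q)_\infty<\infty$. Therefore $F_n(V)=\E S_n(W)$, where now the $W_k$ are independent with the laws \eqref{e.tilted}. In particular $F_n(V)\le1$.

For \eqref{e.firstmoment}, note that $B$ is almost surely analytic near the annulus $1\le|z|\le e^{\lambda/2}$. Parseval's identity on the outer circle gives
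\[
\sum_je^{\lambda j}|B_j|^2=\Bigl\langle\exp\Bigl(-4\sum_{k\ge1}\sinh(\lambda k/2)\Re(W_ke^{ikx})\Bigr)\Bigr\rangle .
\]
Under \eqref{e.tilted}, the right side has expectation $e^\Sigma\av{\exp(-\lambda DM_\lambda V)}$, where
\[
\Sigma=\sum_{k\ge1}\frac{4\sinh^2(\lambda k/2)}{k(e^{\e k}-1)}\le\sum_{k\ge1}\frac{e^{-\e k/2}(1-e^{-\e k/2})}{k}\le\frac\e2\sum_{k\ge1}e^{-\e k/2}\le1.
\]
The first inequality uses $\lambda\le\e/2$. To finish, insert $(j-n)_+\le e^{\lambda(j-n)}/(e\lambda)$ in \eqref{e.BO} and take expectations.
\end{proof}

\begin{lemma}\label{l.lip}
For all potentials $V,\varphi$ and $n\ge0$,
\[
\sqrt{-\log F_n(V)}\le\sqrt{-\log F_n(V+\varphi)}+\sqrt{\cE(\varphi)}.
\]
\end{lemma}

\begin{proof}
Let $G(s)=-\log F_n(V+s\varphi)$ for $s\in\R$. By H\"older's inequality, $\log\cZ_n(V+s\varphi)$ is convex in $s$. So $G''\le2\cE(\varphi)$, and Lemma~\ref{l.F} gives
\[
0\le G(1+s)\le G(1)+sG'(1)+s^2\cE(\varphi)\qquad\text{for all }s\in\R.
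\]
It follows that $G'(1)^2\le4G(1)\cE(\varphi)$. Now take $s=-1$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{p.upper}
For every $y\in\R$, $\P(\Lambda\le y)\le e^{-J(y)}$.
\end{proposition}

\begin{proof}
Since $J$ is nonincreasing, we may assume that $y=n$ is a nonnegative integer. Let $\varphi\ge0$ be a trigonometric polynomial. By Lemma~\ref{l.F},
\[
\cZ_n(V^*)\le\cZ_n(V^*+\varphi)\le\exp\bigl(n\av\varphi+\cE(V^*+\varphi)\bigr).
\]
By Proposition~\ref{p.gas} and \eqref{e.expand}, this says that $\P(\Lambda\le n)\le\exp(-\av{(h-n)\varphi}+\cE(\varphi))$. A nonnegative $\varphi\in H^{1/2}(\T)$ is the limit in that space of its Fej\'er means, which are nonnegative trigonometric polynomials. So the bound holds for all $\varphi$ in \eqref{e.J}.
\end{proof}

\subsection{The lower bound}

We need some elementary estimates for $h$, proved in Appendix~\ref{a.h}.

\begin{lemma}\label{l.h}
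Let $\ell=1-u$ and $|x|\le\pi$.
\begin{enumerate}
\item[(i)] The function $h$ is even and decreasing on $[0,\pi]$. Also $h(0)=m\le2\sigma^3$, and
\[
\sigma^3x^2-2\sigma^3x^4/\ell^2\le m-h(x)\le\sigma^3x^2.
\]
\item[(ii)] If $\ell\ge\alpha(1-q)$ with $\alpha\in(0,1]$, then $m-h(x)\ge\frac\alpha3\sigma^3\ell^2\log\bigl(1+(\frac{2x}{\pi\ell})^2\bigr)$.
\item[(iii)] If $0<\lambda\le\ell/2$, then $|M_\lambda h-h|\le2\lambda^2\sigma^3$.
\end{enumerate}
\end{lemma}

Inequalities involving $D\varphi$, and its analogue on the line, are meant in the sense of distributions.

\begin{proposition}\label{p.lower}
Let $\alpha,\eta\in(0,1]$. Assume that $1-u\ge\alpha(1-q)$, $\tau\ge1$ and $\alpha\eta R^2\ge6$. If a real $\varphi\in H^{1/2}(\T)$ satisfies $D\varphi\ge h-y$, then
\[
\P\Bigl(\Lambda\le y+\eta(m-y)+10\sigma\log\frac2{\alpha\eta}\Bigr)\ge\exp\Bigl(-\bigl(\sqrt{\cE(\varphi)}+1\bigr)^2\Bigr).
\]
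\end{proposition}

\begin{proof}
Averaging $D\varphi\ge h-y$ over $\T$ shows that $y\ge0$. Put $\lambda=1/(2\sigma)$. Since $\tau\ge1$ and $R\ge1$, we have $\lambda\le\e/2$ and $\lambda\le\ell/2$. Lemma~\ref{l.h}(iii) gives $|M_\lambda h-h|\le\sigma/2$.

Let $\sharp$ denote a Fej\'er mean of order so large that $|h^\sharp-h|\le\sigma/2$. The Fej\'er kernel is nonnegative, so $D\varphi^\sharp\ge h^\sharp-y$. The trigonometric polynomial $\widetilde\varphi=(1-\eta)M_\lambda^{-1}\varphi^\sharp$ satisfies $\cE(\widetilde\varphi)\le\cE(\varphi)$, and
\[
DM_\lambda(V^*+\widetilde\varphi)=-M_\lambda h+(1-\eta)D\varphi^\sharp\ge\eta(m-h)-y-\eta(m-y)-\sigma .
\]
Let $p=\alpha\eta R^2/6\ge1$. By Lemma~\ref{l.h}(ii) and the inequality $(1+s)^p\ge1+ps$,
\[
\lambda^{-1}\av{e^{-\lambda\eta(m-h)}}\le2\sigma\int_\R\frac1{1+p(\frac{2x}{\pi\ell})^2}\frac{\mathrm dx}{2\pi}=\frac{\pi R}{2\sqrt p}\le\frac4{\sqrt{\alpha\eta}}.
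\]
Take
\[
n=\Bigl\lceil y+\eta(m-y)+\sigma+2\sigma\log\frac8{\sqrt{\alpha\eta}}\Bigr\rceil\ge1.
\]
Since $\log u^{-1}\ge\ell>\lambda/2$, we may apply \eqref{e.firstmoment} to $V^*+\widetilde\varphi$. The last three displays then give $F_n(V^*+\widetilde\varphi)\ge\frac12$. By Lemma~\ref{l.lip}, $-\log F_n(V^*)\le(\sqrt{\cE(\varphi)}+1)^2$. Finally $\sigma\ge R\ge1$, so $n$ is at most the level in the statement.
\end{proof}

\section{The obstacle problem on the line}\label{s.line}

Let $\sD_\e$ be the Fourier multiplier $d(k)$ on $\R$, and put $\sE_\e(\varphi)=\frac1{4\pi}\int_\R\varphi\,\sD_\e\varphi$. We have the standard integral representation
\[
d(k)=\frac{|k|}2+\frac k2\coth\frac{\e k}2=\frac1\e+\int_\R(1-\cos kx)K_\e(x)\dd x,\qquad K_\e(x)=\frac1{2\pi}\Bigl(\frac1{x^2}+\frac{(\pi/\e)^2}{\sinh^2(\pi x/\e)}\Bigr).
\]
Off the support of $\varphi$, it gives $\sD_\e\varphi=-K_\e*\varphi$. So if $\varphi\ge0$ and $x$ is outside its support, then
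\begin{equation}\label{e.off}
0\le-\sD_\e\varphi(x)\le\frac1\pi\int_\R\frac{\varphi(x')}{(x-x')^2}\dd x'.
\end{equation}
Different values of $\e$ are related by scaling, so we first study $\sD=\sD_\pi$ and $\sE=\sE_\pi$.

Call $g:\R\to\R$ an \emph{obstacle} if it is even, continuous and nonincreasing on $[0,\infty)$, and $g(0)>0>g(\infty)\ge-\infty$. For any even continuous $g$, write $\gamma(t)=\int g\,\omega_t$. For an obstacle, put
\[
\cJ(g)=\frac12\int_0^\infty\gamma(t)_+^2\dd t,\qquad \cM(g)=\int_0^\infty\gamma(t)_+\dd t .
\]

\begin{proposition}\label{p.line}
Let $g$ be an obstacle. Then $\gamma$ is continuous and nonincreasing, and it has a first zero $t_*\in(0,\infty)$. Let $r_*=r_{t_*}$ and $\varphi=2\pi\int_0^{t_*}\gamma(t)\omega_t\dd t$. Then $\varphi\in H^{1/2}(\R)$ is nonnegative and supported in $[-r_*,r_*]$, and
\[
\frac1{2\pi}\int\varphi=\cM(g),\qquad\frac1{2\pi}\int g\varphi=2\cJ(g),\qquad\sE(\varphi)=\cJ(g),\qquad \sD\varphi(x)\ge g(|x|\wedge r_*)\ \text{ on }\R.
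\]
\end{proposition}

We prove this after three lemmas, and then transfer it to the circle.

\subsection{A conformal map}

For $t>0$ put $b=\sqrt{1+1/t}$ and
\[
\zeta_t(w)=tw+\frac12\log\frac{w+1}{w-1},\qquad\text{so that}\qquad \zeta_t'(w)=t\,\frac{w^2-b^2}{w^2-1},\quad\zeta_t(b)=r_t .
\]
The function $\zeta_t$ is odd and analytic off $[-1,1]$. On the upper half-plane it is the Schwarz--Christoffel map onto
\[
\Omega_t=\{\Im z>-\pi/2\}\setminus\{x\in\R:|x|\ge r_t\}.
\]
Indeed, $(1,\infty)$ goes to the two sides of the right slit, $(-1,1)$ to the bottom line, and $(-\infty,-1)$ to the two sides of the left slit. By symmetry the first quadrant goes to the right half of $\Omega_t$.

Let $w_t$ be the inverse map. It sends $(-r_t,r_t)$ to an arc joining $-b$ to $b$, and it satisfies $\partial_tw_t=-w_t/\zeta_t'(w_t)$. Note that $r_t$ increases from $0$ to $\infty$ with $t$. Define $\rho_t=t\Im w_t$ on $(-r_t,r_t)$, and $\rho_t=0$ on the rest of $\R$. Taking imaginary parts in $\zeta_t(w_t(x))=x$ shows that $0\le\rho_t\le\pi/2$.

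\begin{lemma}\label{l.omega}
Each $\omega_t$ is an even probability density, and $\rho_t=\pi\int_0^t\omega_s\dd s$ almost everywhere. For $x>0$, the tail $\int_x^\infty\omega_t$ is continuous and nondecreasing in $t$. For an even polynomial $g$,
\begin{equation}\label{e.contour}
\gamma(t)=\frac1{2\pi i}\oint g(\zeta_t(w))\frac{w\dd w}{w^2-1},
\end{equation}
where the contour is a large circle. In particular $\int x^2\omega_t=2t+t^2$, and $\int x^4\omega_t=6t^2+O(t^3)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $|x|<r_t$ and $w=w_t(x)$. By definition
\[
\omega_t(x)=-\frac1{2\pi t}\Im\Bigl(\frac1{w-b}+\frac1{w+b}\Bigr)>0,
\]
and $\omega_t$ is even because $w_t(-x)=-\overline{w_t(x)}$. Differentiation gives
\[
\partial_t\rho_t=\pi\omega_t,\qquad\partial_x\arg(w^2-1)=-2\pi\omega_t,\qquad\partial_t\arg(w^2-1)=-\frac{2b^2}t\Im\frac1{w^2-b^2}.
\]
For $x\ne0$ we have $\rho_t(x)\to0$ as $r_t\downarrow|x|$, so the first identity integrates to the formula for $\rho_t$. The second shows that $\int_x^\infty\omega_t=\frac1{2\pi}\arg(w^2-1)$ for $0\le x<r_t$. This equals $\frac12$ at $x=0$, where $w$ is imaginary, so $\omega_t$ has mass one. For $x>0$ the tail tends to $0$ as $r_t\downarrow x$. It increases in $t$ by the third identity, because $\Im w^2>0$.

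For \eqref{e.contour}, deform the circle to the arc $w_t([-r_t,r_t])$ together with its reflection in $\R$, and use the second identity again. The two moments are read off from the residue at infinity.
\end{proof}

\begin{lemma}\label{l.poly}
Let $P$ be a real odd polynomial, and let $f_t$ be the polynomial part of $P\circ\zeta_t$ at infinity. Put $\phi_t=\Im f_t(w_t)$ on $(-r_t,r_t)$, and $\phi_t=0$ elsewhere. Then $\phi_t\in H^{1/2}(\R)$, $\sD\phi_t$ is locally integrable, and $\sD\phi_t=P'/2$ on $(-r_t,r_t)$.
\end{lemma}

\begin{proof}
The function $\phi_t$ is continuous, and $\phi_t'=O((r_t-|x|)^{-1/2})$ on $(-r_t,r_t)$. So $\phi_t\in W^{1,3/2}\subset H^{1/2}$. The Hilbert transform is bounded on $L^{3/2}$ and $d(k)-|k|$ is bounded, so $\sD\phi_t\in L^{3/2}+L^2$.

The function $U=\Im f_t\circ w_t$ is harmonic in $\Omega_t$. It vanishes on $\partial\Omega_t$, because $f_t$ has real coefficients. In the upper half-plane $U-\Im P$ tends to $0$ at infinity, so it is the Poisson extension of $\phi_t$. In the strip $-\pi/2<\Im z<0$, the function $U$ is the bounded harmonic extension of $\phi_t$ that vanishes on the bottom line.

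The outward normal derivatives on $\R$ of these two extensions are given by the multipliers $|k|$ and $k\coth(\pi k/2)$, whose sum is the symbol of $2\sD$. Write $z=x+iy$. Since $U$ is smooth across $(-r_t,r_t)$, on that interval we get
\[
2\sD\phi_t=-\partial_y(U-\Im P)+\partial_yU=P'.\qedhere
\]
\end{proof}

Taking $P(z)=z$ and using \eqref{e.off}, we obtain
\begin{equation}\label{e.Drho}
\sD\rho_t=\tfrac12\ \text{ on }(-r_t,r_t),\qquad \sD\rho_t\le\tfrac12\ \text{ on }\R .
\end{equation}

\begin{lemma}\label{l.invert}
Let $g$ be even and continuous. Then $\phi_t:=2\pi\int_0^t\gamma(s)\omega_s\dd s$ satisfies $\sD\phi_t=g$ on $(-r_t,r_t)$.
\end{lemma}

\begin{proof}
The map $g\mapsto\phi_t$ is continuous from $C[-r_t,r_t]$ to $L^1(\R)$, so we may assume that $g$ is an even polynomial. Let $P$ be the odd polynomial with $P'=2g$. We show that the function in Lemma~\ref{l.poly} is the present $\phi_t$. For $x\neq0$ that function tends to $0$ as $r_t\downarrow|x|$, so it suffices to show that its $t$-derivative is $2\pi\gamma(t)\omega_t$.

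We have $\partial_t[f_t(w_t)]=Q(w_t)$, where
\[
Q(w)=(\partial_tf_t)(w)-\frac{wf_t'(w)}{\zeta_t'(w)}.
\]
This is an odd rational function whose only possible finite poles are simple ones at $\pm b$. The operator $\partial_t-(w/\zeta_t')\partial_w$ annihilates $P\circ\zeta_t$, and $f_t-P\circ\zeta_t$ is a series in negative powers of $w$. Hence $Q(\infty)=0$.

The even polynomial $f_t'$ is the polynomial part of $2g(\zeta_t)\zeta_t'$. By Cauchy's formula and \eqref{e.contour},
\[
f_t'(b)=\frac{f_t'(b)+f_t'(-b)}2=\frac1{2\pi i}\oint2g(\zeta_t(w))\,\zeta_t'(w)\frac{w\dd w}{w^2-b^2}=2t\gamma(t).
\]
So the residue of $Q$ at each of $\pm b$ is $-f_t'(b)/(2t^2)=-\gamma(t)/t$. Thus
\[
Q(w)=-\frac{\gamma(t)}t\Bigl(\frac1{w-b}+\frac1{w+b}\Bigr),
\]
and $\Im Q(w_t)=2\pi\gamma(t)\omega_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.line}]
By Lemma~\ref{l.omega}, $\gamma$ is continuous and nonincreasing, with $\gamma(0+)=g(0)>0$. Its average over $(0,t)$ is the mean of $g$ under the probability density $\rho_t/(\pi t)$. This density is at most $1/(2t)$, so the average is negative for large $t$. Hence $t_*$ exists. The sign and support of $\varphi$, and the first two identities, follow from its definition.

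Let $\nu$ be the nonnegative measure $-\mathrm d\gamma$. By Fubini's theorem, $\varphi=2\int_0^{t_*}\rho_t\dd\nu(t)$. By \eqref{e.Drho} and $\int\rho_s=\pi s$, the bilinear form associated with $\sE$ takes the value $(s\wedge t)/8$ on the pair $(\rho_s,\rho_t)$. Therefore $\varphi\in H^{1/2}(\R)$ and
\[
\sE(\varphi)=\frac12\int_0^{t_*}\!\!\int_0^{t_*}(s\wedge t)\dd\nu(s)\dd\nu(t)=\frac12\int_0^{t_*}\gamma(t)^2\dd t=\cJ(g).
\]

Replacing $g(x)$ by $g(|x|\wedge r_*)$ keeps $\gamma$ nonincreasing and does not change it on $(0,t_*]$. So it remains to prove $\sD\varphi\ge g$ after this replacement. For $t>t_*$, with $\phi_t$ as in Lemma~\ref{l.invert},
\[
\varphi=\phi_t+2\int_{t_*}^t(\rho_t-\rho_s)\dd\nu(s).
\]
On $(-r_t,r_t)$ we have $\sD\phi_t=g$, and $\sD(\rho_t-\rho_s)\ge0$ by \eqref{e.Drho}. Let $t\to\infty$.
\end{proof}

\subsection{From the line to the circle}

\begin{lemma}\label{l.transfer}
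Let $g$ be an obstacle with $r:=\e r_*/\pi\le2$, and put $\widetilde g(x)=\frac\pi\e g(\frac{\pi x}\e)$.
\begin{enumerate}
\item[(a)] If $h-y\ge\widetilde g-\delta$ on $[-r,r]$, then $J(y)\ge\cJ(g)-\delta\e\cM(g)/\pi$.
\item[(b)] If $h-y\le\widetilde g$ on $[-r,r]$, then there is a real $\widetilde\varphi\in H^{1/2}(\T)$ with
\[
\cE(\widetilde\varphi)\le\cJ(g)\qquad\text{and}\qquad D\widetilde\varphi\ge h-y-(1+7\e)\cM(g)/\pi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varphi$ from Proposition~\ref{p.line} and set $\widetilde\varphi(x)=\varphi(\pi x/\e)$. It is supported in $[-r,r]$, so we may also regard it as a function on $\T$. By scaling,
\[
\av{\widetilde\varphi}=\frac{\e\cM(g)}\pi,\qquad\av{\widetilde g\widetilde\varphi}=2\cJ(g),\qquad\sE_\e(\widetilde\varphi)=\cJ(g),\qquad\sD_\e\widetilde\varphi(x)\ge\widetilde g(|x|\wedge r).
\]
Comparing Fourier coefficients gives $D\widetilde\varphi=\sum_{j\in\mathbb Z}(\sD_\e\widetilde\varphi)(\cdot+2\pi j)-\av{\widetilde\varphi}/\e$. If $|x|\le\pi$ and $j\ne0$, then $x+2\pi j$ is at distance at least $|j|$ from $[-2,2]$. By \eqref{e.off} and $2\pi^2/3<7$, we get
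\[
0\le\sD_\e\widetilde\varphi-D\widetilde\varphi\le(7+\e^{-1})\av{\widetilde\varphi}\qquad\text{on }[-\pi,\pi].
\]
Integrating the left inequality against $\widetilde\varphi\ge0$ gives $\cE(\widetilde\varphi)\le\cJ(g)$. Part (a) follows by using $\widetilde\varphi$ in \eqref{e.J}. Part (b) follows from the right inequality, since $h(x)-y\le h(|x|\wedge r)-y\le\widetilde g(|x|\wedge r)$ on $[-\pi,\pi]$.
\end{proof}

\subsection{The parabolic obstacle}

Given $\theta>0$, let $\beta=\tau/\pi$, $s=\theta/\beta^2$ and $g(x)=\beta^3(s-x^2)$. By Lemma~\ref{l.omega}, $\gamma(t)=\beta^3(s-2t-t^2)$, so $t_*=\sqrt{1+s}-1$. The function $s\mapsto\frac12\int_0^\infty(s-2t-t^2)_+^2\dd t$ vanishes to first order at $0$ and has second derivative $t_*$, so it equals $\Phi$. Thus $\cJ(g)=\beta^6\Phi(s)$ and $\cM(g)=\beta^3\Phi'(s)$. We also have $r_*\le\sqrt{t_*^2+t_*}+\sqrt{t_*}\le\sqrt{2s}$ and $\Phi'(s)\le\min(s^{3/2},s^2/4)$. In the notation of Lemma~\ref{l.transfer}, these facts give
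\begin{equation}\label{e.parabola}
\widetilde g(x)=\sigma\theta-\sigma^3x^2,\qquad r\le\frac{\sqrt{2\theta}}\sigma,\qquad\cJ(g)=\Psi_\tau(\theta),\qquad\frac{(1+7\e)\cM(g)}\pi\le\theta^{3/2}+\frac{2\theta^2}\sigma .
\end{equation}

\section{Removing the shift and the proofs of Theorems \ref{t.upper}--\ref{t.ldp}}

We first pass from $\Lambda$ back to $L$.

\begin{lemma}\label{l.chi}
For all $y,z\in\R$,
\begin{gather*}
\P(L\le y)\le(q;q)_\infty^{-1}\P(\Lambda\le y),\qquad\P(L+\kappa\le y)\le2\P(\Lambda\le y),\\
\P(L+\kappa\le y+1+z/\e)\ge\P(\Lambda\le y)-\exp(-e^z/2).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\P(\chi=0)=(q;q)_\infty$. For real $k\ge0$, the product formula for the law of $\chi$ gives
\[
1-\frac{q^k}{1-q}\le\P(\chi\le k)\le\exp\Bigl(-\frac{q^{k+1}}{1-q}\Bigr),
\]
and the upper bound is trivial for $k<0$. Since $q^\kappa=(1-q)/2$, we get $\P(\chi\le\kappa)\ge\frac12$ and $\P(\chi\le\kappa-1-z/\e)\le\exp(-e^z/2)$. The first two claims follow by independence, and the third by a union bound.
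\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Since $L\ge0$ and $m\le2\sigma^3$, the probabilities vanish when $\theta>2\sigma^2$. So let $0<\theta\le2\sigma^2$. Then $r\le2$ in \eqref{e.parabola}. With $y=m-\sigma\theta$, Lemma~\ref{l.h}(i) gives $h-y\ge\widetilde g$. By Lemma~\ref{l.transfer}(a) and Proposition~\ref{p.upper},
\[
\P(\Lambda\le m-\sigma\theta)\le e^{-\Psi_\tau(\theta)}.
\]
Lemma~\ref{l.chi} now gives the first two bounds.

Since $\theta\le2\sigma^2$, we have $\tau\ge\e\sqrt{\theta/2}$. By \eqref{e.Psi}, $\Psi_\tau(\theta)\ge c_1(1\wedge\e)\theta^3$ for an absolute $c_1>0$. In the range of \eqref{e.cubic} we have $(1\wedge\e)\theta^3\ge C^3/\e$, whereas
\[
-\log(q;q)_\infty=\sum_{k\ge1}\frac1{k(e^{\e k}-1)}\le\frac{\pi^2}{6\e}.
\]
So \eqref{e.cubic} holds with $c=c_1/2$ once $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
The first inequality holds because $\kappa>0$. Take $c\le\alpha/12$ and let $\theta_1\in[\theta,2\theta]$, so that $\theta_1\le\alpha R^2/6\le\sigma^2$. Use the obstacle \eqref{e.parabola} with $\theta_1$ in place of $\theta$. On $[-r,r]$, Lemma~\ref{l.h}(i) gives
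\[
h-m+\sigma\theta_1\le\widetilde g+8\sigma\theta_1^2/R^2 .
\]
Since $\sqrt{\theta_1}\le R\le\sigma$, Lemma~\ref{l.transfer}(b) provides $\varphi$ with
\[
\cE(\varphi)\le\Psi_\tau(\theta_1),\qquad D\varphi\ge h-y,\qquad\text{where }y=m-\sigma\theta_1+11\sigma\theta_1^{3/2}/R .
\]
Apply Proposition~\ref{p.lower} with $\eta=1/\theta_1$, for which $\eta(m-y)\le\sigma$. Then apply the last bound of Lemma~\ref{l.chi} with $z=4\log\theta_1$, using that $1$ and $1/\e$ are at most $\sigma$. As $\Psi_\tau(\theta_1)\le\theta_1^3/12$, the error $\exp(-\theta_1^4/2)$ is at most half of the main term when $C$ is large. So for some $C_1=C_1(\alpha)$,
\[
\P\bigl(\widehat X\le-\theta_1+11\theta_1^{3/2}/R+C_1\log\theta_1\bigr)\ge\tfrac12\exp\Bigl(-\bigl(\sqrt{\Psi_\tau(\theta_1)}+1\bigr)^2\Bigr).
\]

Let $\delta=\theta^{-1}\log\theta+\sqrt\theta/R$, $C_2=32+2C_1$ and $\theta_1=(1+C_2\delta)\theta$. Choose $c$ small and $C$ large enough that $C_2\delta\le1$. The level in the last display is then at most $-\theta$. By \eqref{e.Psi}, $\Psi_\tau(\theta_1)\le(1+C_2\delta)^3\Psi_\tau(\theta)$. Also $\Psi_\tau(\theta)^{-1/2}=O(\theta^{-5/4})=O(\delta)$, because $\tau\ge1$. Hence $(\sqrt{\Psi_\tau(\theta_1)}+1)^2+\log2\le(1+O(\delta))\Psi_\tau(\theta)$, as required.
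\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ldp}]
A small multiple of a bump supported in $\{h>Nv\}$ shows that $I(v)>0$. By \eqref{e.expand} and the Cauchy--Schwarz inequality, $|\av{h\varphi}|\le2\sqrt{\cE(V^*)\cE(\varphi)}$. So $J(y)\le\cE(V^*)$ for $y\ge0$. Being convex and finite, $I$ is locally Lipschitz on $(0,\infty)$. Proposition~\ref{p.upper} and Lemma~\ref{l.chi} give
\[
\P(L\le vN)\le(q;q)_\infty^{-1}e^{-N^2I(v)}.
\]

For $y>0$, the functional in \eqref{e.J} is concave and continuous on the cone $\{\varphi\ge0\}\subset H^{1/2}(\T)$. By the bound on $\av{h\varphi}$, it tends to $-\infty$ as $\av\varphi+\cE(\varphi)\to\infty$. So it has a maximizer $\varphi$. Varying $\varphi$ by smooth nonnegative functions gives $D\varphi\ge h-y$. Varying it by scalar multiples gives $\av{(h-y)\varphi}=2\cE(\varphi)$, so that $\cE(\varphi)=J(y)$.

Take $y=vN-C'N^{1/3}\log N$, and apply Proposition~\ref{p.lower} with $\alpha=1-u$ and $\eta=6/(\alpha R^2)\asymp N^{-2/3}$. Its hypotheses hold for large $N$, and the level it produces is at most $vN$ if $C'=C'(q,u)$ is large. Therefore
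\[
\P(L\le vN)\ge\P(\Lambda\le vN)\ge\exp\bigl(-(\sqrt{J(y)}+1)^2\bigr).
\]
By the Lipschitz property, $J(y)=N^2I(v)+O(N^{4/3}\log N)$.
\end{proof}

\section{The log-gamma limit and the proof of Theorem \ref{t.lg}}\label{s.lg}

Set $u=q^A$ and let $\e\to0$ with $N$ fixed. Matveev and Petrov \cite[Theorem 8.7]{MP} proved that $\e L-(2N-1)\log\e^{-1}$ converges in law to $\log Z_N$; see also \cite[Section 1.7]{CH}. Equivalently,
\begin{equation}\label{e.MP}
\e(L+\kappa)-2N\log\e^{-1}\Longrightarrow\log(2Z_N),
\end{equation}
and the limit has no atoms. The $q$-digamma function
\[
\psi_q(z)=-\log(1-q)-\e\sum_{j\ge0}\frac{q^{j+z}}{1-q^{j+z}}
\]
converges to $\psi$ locally uniformly on $\{\Re z>0\}$. Hence, locally uniformly in $x$,
\begin{equation}\label{e.limits}
\e h(\e x)-2N\log\e^{-1}\to-2N\Re\psi(A+ix),\qquad\tau\to\tau_N,\qquad R\to A\tau_N .
\end{equation}
Finally, $1-u\ge\alpha(1-q)$ with $\alpha=A\wedge1$.

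\begin{proof}[Proof of Theorem~\ref{t.lg}]
By \eqref{e.MP} and \eqref{e.limits}, $\widehat X\Rightarrow Y$. The constants in the bounds for $\widehat X$ in Theorems~\ref{t.upper} and \ref{t.lower} do not depend on $\e$. So those bounds pass to the limit, and (a) follows from \eqref{e.Psi}.

For (b), let
\[
g(x)=\frac N\pi\Bigl(-v-2\Re\psi\Bigl(A+\frac{ix}\pi\Bigr)\Bigr),\qquad y=\frac{2N\log\e^{-1}+Nv}\e .
\]
The series $\Re\psi(A+ix)=\psi(A)+\sum_{j\ge0}\frac{x^2}{(A+j)((A+j)^2+x^2)}$ shows that $g$ is an obstacle. By definition $\cJ(g)=N^2I_A(v)$. In particular $I_A$ is finite. It is convex by \eqref{e.IA}, and hence locally Lipschitz.

As $g$ does not depend on $\e$, we have $r=O(\e)$. By \eqref{e.limits}, $h-y=\widetilde g+o(1/\e)$ uniformly on $[-r,r]$. Lemma~\ref{l.transfer}(a) gives $J(y)\ge N^2I_A(v)-o(1)$. By Proposition~\ref{p.upper}, Lemma~\ref{l.chi} and \eqref{e.MP},
\begin{equation}\label{e.lgupper}
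\P\bigl(\log(2Z_N)\le vN\bigr)\le2e^{-N^2I_A(v)}.
\end{equation}

Lemma~\ref{l.transfer}(b) provides $\varphi$ with $\cE(\varphi)\le N^2I_A(v)$ and $D\varphi\ge h-y-o(1/\e)$. For large $N$, apply Proposition~\ref{p.lower} with $\eta=6/(\alpha R^2)$, and then Lemma~\ref{l.chi} with $z=3\log N$. As $\e\to0$, the quantities $\eta$, $\e(m-y)$ and $\e\sigma$ have limits of order $N^{-2/3}$, $N$ and $N^{1/3}$. So for $N\ge N_0$,
\begin{equation}\label{e.lglower}
\P\bigl(\log(2Z_N)\le vN+CN^{1/3}\log N\bigr)\ge\tfrac12\exp\Bigl(-\bigl(N\sqrt{I_A(v)}+1\bigr)^2\Bigr),
\end{equation}
where $C$ and $N_0$ are locally uniform in $v$. To get (b), shift $v$ by $O(N^{-2/3}\log N)$ in \eqref{e.lgupper} and \eqref{e.lglower}, and use that $I_A$ is locally Lipschitz.
\end{proof}

We now recall the conjectured rate function. Let $G(x)=-v-2\Re\psi(A+ix)$, and let $\varrho>0$ be such that $G$ has mean zero under the arcsine law on $[-\varrho,\varrho]$. Then $I_A^{\mathrm{CM}}$ vanishes at $v=-2\psi(A)$, and
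\[
-\frac{\mathrm d}{\mathrm dv}I_A^{\mathrm{CM}}(v)=\frac{\varrho^2}{2\pi}\int_{-1}^1G(\varrho x)\sqrt{1-x^2}\dd x .
\]
This is the function $F(s,\theta)$ of \cite{CM}, whose parameters are $\theta=A$, $s=Av/2$ and $b=2\varrho/A$.

\begin{proof}[Proof of Corollary~\ref{c.CM}]
Expand $G(x)=\delta-ax^2+a'x^4+O(x^6)$, where $a=-\psi''(A)>0$. With $p=\varrho^2/2$, the two relations defining $I_A^{\mathrm{CM}}$ become
\[
\delta=ap-\tfrac32a'p^2+O(p^3),\qquad\frac{\mathrm d}{\mathrm d\delta}I_A^{\mathrm{CM}}=\frac p2\Bigl(\delta-\frac{ap}2+\frac{a'p^2}2+O(p^3)\Bigr).
\]
Eliminating $p$ and integrating gives
\[
I_A^{\mathrm{CM}}=\frac{\delta^3}{12a}+\frac{a'\delta^4}{16a^3}+O(\delta^5).
\]
In \eqref{e.IA}, substitute $t=\pi^2p/2$. Use the moments in Lemma~\ref{l.omega} and $r_t=O(\sqrt t)$ as $t\to0$. With $a''=\frac32a'-\frac{\pi^2}4a$, this gives
\[
I_A=\frac14\int\bigl(\delta-ap+a''p^2+O(p^3)\bigr)^2\dd p=\frac{\delta^3}{12a}+\frac{a''\delta^4}{24a^3}+O(\delta^5),
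\]
where the integral runs from $0$ to the first zero of the integrand. Subtracting the two expansions proves the claim.
\end{proof}

\appendix

\section{Proof of the log-gas formula}\label{a.gas}

\begin{proof}[Proof of Proposition~\ref{p.gas}]
Let $P_\mu(\,\cdot\,;q,t)$ denote the Macdonald polynomials. Put $\mathbf u=(u,\dots,u)\in\R^N$ and $c_\mu=\prod_{i\ge1}(q;q)_{\mu_i-\mu_{i+1}}^{-1}$. By \cite{MP} (see also \cite[Appendix A]{CH}), $L$ has the law of $\mu_1$ under the $q$-Whittaker measure
\[
\P(\mu)=(u^2;q)_\infty^{N^2}\,c_\mu\,P_\mu(\mathbf u;q,0)^2 .
\]
We use two facts from \cite[Chapter VI, Sections 5 and 9]{M}; for the norm in the second, see also \cite[Section 2.2]{HW}. The first is the dual Cauchy identity
\[
\prod_{j=1}^n(1+uz_j)^N=\sum_{\mu:\,\mu_1\le n}P_\mu(\mathbf u;q,0)P_{\mu'}(z;0,q).
\]
The second is that the Hall--Littlewood polynomials $P_{\mu'}(z;0,q)$ with $\mu_1\le n$ are orthogonal, with squared norms $c_\mu/(q;q)_{n-\mu_1}$, for the measure
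\[
\frac1{n!\,(1-q)^n}\prod_{j<k}\Bigl|\frac{z_j-z_k}{z_j-qz_k}\Bigr|^2\prod_{j=1}^n\frac{\mathrm dx_j}{2\pi}.
\]
This measure is invariant under $z\mapsto-z$. Taking squared norms in the dual Cauchy identity therefore gives
\[
\cZ_n(V^*)=\sum_{\mu:\,\mu_1\le n}\frac{(q;q)_\infty}{(q;q)_{n-\mu_1}}\,c_\mu P_\mu(\mathbf u;q,0)^2=(u^2;q)_\infty^{-N^2}\,\P(L+\chi\le n).
\]
Finally, $\av{V^*}=0$ and $\cE(V^*)=N^2\sum_{k\ge1}\frac{u^{2k}}{k(1-q^k)}=-N^2\log(u^2;q)_\infty$.
\end{proof}

\section{Estimates for $h$}\label{a.h}

\begin{proof}[Proof of Lemma~\ref{l.h}]
Let $\xi=2\sin(x/2)$, $v_j=uq^j$ and $S(v)=\sum_{k\ge1}k^2v^k=v(1+v)/(1-v)^3$. Expanding $1/(1-q^k)$ as a geometric series and summing the Poisson kernel gives
\[
\sigma^3=N\sum_{j\ge0}S(v_j),\qquad m-h(x)=N\sum_{j\ge0}S(v_j)\frac{\xi^2}{1+v_j\xi^2/(1-v_j)^2}.
\]

(i) The last fraction increases with $\xi^2$, and it lies between $\xi^2-\xi^4/\ell^2$ and $\xi^2$. Also $x^2-x^4/12\le\xi^2\le x^2$. This gives the monotonicity and the two-sided bound. The inequality $m\le2\sigma^3$ holds term by term in \eqref{e.scaling}.

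(ii) We have $\frac1{(1-q)k}\le\frac1{1-q^k}\le1+\frac1{(1-q)k}$. The upper bound gives
\[
\sigma^3\le Nu\Bigl(\frac2{\ell^3}+\frac1{(1-q)\ell^2}\Bigr)\le\frac{3Nu}{\alpha(1-q)\ell^2}.
\]
The lower bound and the concavity of the logarithm give
\[
m-h(x)\ge\frac{2N}{1-q}\sum_{k\ge1}\frac{u^k(1-\cos kx)}k=\frac N{1-q}\log\Bigl(1+\frac{u\xi^2}{\ell^2}\Bigr)\ge\frac{Nu}{1-q}\log\Bigl(1+\frac{\xi^2}{\ell^2}\Bigr).
\]
Combine these with $|\xi|\ge2|x|/\pi$.

(iii) For $z>0$ we have $0\le\frac{\sinh z}z-1\le z^2e^z/6$. Hence
\[
|M_\lambda h-h|\le\frac{\lambda^2N}{12}\sum_{j\ge0}S(e^{\lambda/2}v_j).
\]
Since $e^{\lambda/2}-1\le\lambda\le\ell/2$, we have $1-e^{\lambda/2}v_j\ge(1-v_j)/2$. So $S(e^{\lambda/2}v_j)\le8e^\lambda S(v_j)\le14S(v_j)$, and the claim follows.
\end{proof}

\begin{thebibliography}{BDMMZ}

\bibitem[BDMMZ]{BDMMZ} J.~Baik, P.~Deift, K.~McLaughlin, P.~Miller, and X.~Zhou. Optimal tail estimates for directed last passage site percolation with geometric random variables. \emph{Adv. Theor. Math. Phys.} 5 (2001).

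\bibitem[BBBK]{BBBK} J.~Baslingker, R.~Basu, S.~Bhattacharjee, and M.~Krishnapur. Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation. \emph{Probab. Math. Phys.} 6 (2025).

\bibitem[BSS]{BSS} R.~Basu, T.~Sepp\"al\"ainen, and X.~Shen. Temporal correlation in the inverse-gamma polymer. arXiv:2305.11086.

\bibitem[BO]{BO} A.~Borodin and A.~Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37 (2000).

\bibitem[CC]{CC} M.~Cafasso and T.~Claeys. A Riemann--Hilbert approach to the lower tail of the Kardar--Parisi--Zhang equation. \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem[CMR]{CMR} M.~Cafasso, M.~Mucciconi, and G.~Ruzza. Multiplicative averages of Plancherel random partitions: elliptic functions, phase transitions, and applications. arXiv:2601.05164.

\bibitem[CM]{CM} T.~Claeys and J.~Mauersberger. Large deviations for the log-Gamma polymer. arXiv:2410.18818.

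\bibitem[CW]{CW} T.~Claeys and D.~Wang. Random matrices with equispaced external source. \emph{Comm. Math. Phys.} 328 (2014).

\bibitem[CG]{CG} I.~Corwin and P.~Ghosal. Lower tail of the KPZ equation. \emph{Duke Math. J.} 169 (2020).

\bibitem[CH]{CH} I.~Corwin and M.~Hegde. The lower tail of $q$-pushTASEP. arXiv:2212.06806.

\bibitem[DLM1]{DLM1} S.~Das, Y.~Liao, and M.~Mucciconi. Large deviations for the $q$-deformed polynuclear growth. arXiv:2307.01179.

\bibitem[DLM2]{DLM2} S.~Das, Y.~Liao, and M.~Mucciconi. Lower tail large deviations of the stochastic six vertex model. Preprint, 2024.

\bibitem[GC]{GC} J.~Geronimo and K.~Case. Scattering theory and polynomials orthogonal on the unit circle. \emph{J. Math. Phys.} 20 (1979).

\bibitem[GS]{GS} P.~Ghosal and G.~Silva. The stochastic six vertex model and discrete orthogonal polynomial ensembles. arXiv:2512.22544.

\bibitem[HW]{HW} J.~He and M.~Wheeler. Periodic $q$-Whittaker and Hall--Littlewood processes. arXiv:2310.03527.

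\bibitem[IMS]{IMS} T.~Imamura, M.~Mucciconi, and T.~Sasamoto. Identity between restricted Cauchy sums for the $q$-Whittaker and skew Schur polynomials. \emph{SIGMA} 20 (2024), 064.

\bibitem[J98]{J98} K.~Johansson. The longest increasing subsequence in a random permutation and a unitary random matrix model. \emph{Math. Res. Lett.} 5 (1998).

\bibitem[J00]{J00} K.~Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209 (2000).

\bibitem[J22]{J22} K.~Johansson. Strong Szeg\H{o} theorem on a Jordan curve. In \emph{Toeplitz Operators and Random Matrices}, Birkh\"auser, 2022.

\bibitem[LS]{LS} B.~Landon and P.~Sosoe. Tail bounds for the O'Connell--Yor polymer. arXiv:2209.12704.

\bibitem[M]{M} I.~G.~Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[MP]{MP} K.~Matveev and L.~Petrov. $q$-randomized Robinson--Schensted--Knuth correspondences and random polymers. \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017).

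\bibitem[SMP]{SMP} P.~Sasorov, B.~Meerson, and S.~Prolhac. Large deviations of surface height in the $1+1$-dimensional Kardar--Parisi--Zhang equation: exact long-time results for $\lambda H<0$. \emph{J. Stat. Mech.} (2017).

\bibitem[S]{S} T.~Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012).

\bibitem[T]{Ts} L.-C.~Tsai. Exact lower-tail large deviations of the KPZ equation. \emph{Duke Math. J.} 171 (2022).

\bibitem[V]{V} B.~Vet\H{o}. Asymptotic fluctuations of geometric $q$-TASEP, geometric $q$-PushTASEP and $q$-PushASEP. \emph{Stochastic Process. Appl.} 148 (2022).

\end{thebibliography}

\end{document}
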